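\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\allowdisplaybreaks

\begin{document}
\title{The logarithmic exponent in four-dimensional loop percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability $\theta(n)$ that the origin is connected to distance $n$ by the random walk loop soup of intensity $\alpha$ on $\Z^4$. Chang and Sapozhnikov asked whether $n^2\theta(n)$ is a power of $\log n$ in the sub-critical phase, and whether the power depends on $\alpha$. For small $\alpha$ we prove that
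$\theta(n)\sim a(\alpha)\,n^{-2}(\log n)^{\alpha/(2-\alpha)}$.
A lower bound of this order holds for every $\alpha<2$, and no logarithmic upper bound holds for any $\alpha\ge2$.

When the loops shorter than a large constant are deleted, we prove the asymptotic formula on the whole interval $(0,2)$, and we show that the percolation threshold is strictly larger than $2$. This soup therefore has a second transition inside its sub-critical phase, exactly at $\alpha=2$, where the correction changes from logarithmic to polynomial.
\end{abstract}

\section{Introduction}

Give mass $k^{-1}8^{-k}$ to every rooted nearest-neighbour loop with $k\ge2$ steps on $\Z^4$, and let $\mu$ be the induced measure on unrooted loops. The loop soup of intensity $\alpha>0$ is the Poisson process with intensity $\alpha\mu$. Two vertices are connected if they are joined by a finite chain of loops in which consecutive loops share a vertex. With $B(n)=[-n,n]^4\cap\Z^4$, we study the one-arm probability
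\[
\theta(n)=\PP[0\lr\partial B(n)].
\]

This percolation model was introduced by Le Jan and Lemaire \cite{LJL}. Chang and Sapozhnikov \cite{CS} proved that its threshold $\alpha_c$ is positive on $\Z^d$, $d\ge3$, and Lupu \cite{Lu} that $\alpha_c\ge\frac12$. For $d\ge5$ and intensities at which the mean cluster size is finite, the one-arm probability is of order $n^{2-d}$ \cite{CS}, with the constant identified in \cite{V1}. For $d=4$, Theorems~1.3 and~1.6 of \cite{CS} give, for small $\alpha$,
\[
c\,n^{-2}(\log n)^{\epsilon(\alpha)}\le\theta(n)\le C\,n^{-2+C/\log(1/\alpha)},
\]
with an unspecified $\epsilon(\alpha)>0$. The same paper conjectures a logarithmic upper bound in the sub-critical phase, and asks whether the correction is a power of $\log n$ and whether this power depends on $\alpha$. The best result so far is due to Vogel \cite{V2}, who builds on estimates of Gao \cite{Gao}. For small $\alpha$ he proves
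\[
c\alpha\,n^{-2}(\log n)^{\beta\alpha}\le\theta(n)\le C\alpha\,n^{-2}(\log n)^2,
\]
and remarks that the power $2$ can be lowered. He leaves open whether a logarithmic exponent exists. Our first result computes it.

\begin{thm}\label{thm:small}
There exists $\alpha_0>0$ such that for every $\alpha\in(0,\alpha_0)$ and some $a\in(0,\infty)$ depending on $\alpha$,
\begin{equation}\label{eq:main}
\theta(n)\sim a\,n^{-2}(\log n)^{\frac{\alpha}{2-\alpha}}\qquad\text{as }n\to\infty.
\end{equation}
\end{thm}

The pole at $\alpha=2$ is meaningful, as the following lower bounds show.

\begin{thm}\label{thm:lower}
For every $\alpha>0$ there exists $c(\alpha)>0$ such that for all large $n$,
\[
n^2\theta(n)\ge\begin{cases}
c(\alpha)(\log n)^{\alpha/(2-\alpha)}&\text{if }\alpha<2,\\
\exp\{(\log n)^{1/2-o(1)}\}&\text{if }\alpha=2,\\
n^{c(\alpha)}&\text{if }\alpha>2.
\end{cases}
\]
\end{thm}

Thus the conjecture of \cite{CS} can hold only if $\alpha_c\le2$. It is natural to ask whether \eqref{eq:main} holds for all $\alpha<2$, and whether $2$ is the percolation threshold. We answer both questions for the \emph{$m$-soup}, which consists of the loops with at least $m$ steps. The full soup is the case $m=2$.

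\begin{thm}\label{thm:long}
There exist $m_0,C<\infty$ and $\eps_0>0$ such that the $m$-soup has the following properties for every $m\ge m_0$.
\begin{itemize}\itemsep0pt
\item[a)] For every $\alpha\in(0,2)$, \eqref{eq:main} holds with some $a=a(\alpha,m)\in(0,\infty)$.
\item[b)] For $\alpha=2$, $\theta(n)=n^{-2}\exp\{(\log n)^{1/2+o(1)}\}$.
\item[c)] For $2<\alpha\le2+\eps_0$, there exists $c>0$ such that $n^{-2+c}\le\theta(n)\le n^{-2+C(\alpha-2)}$ for all large $n$, and $\theta(n)\to0$.
\end{itemize}
In particular, its percolation threshold is strictly larger than $2$, and the conjectured logarithmic upper bound fails on a non-trivial part of its sub-critical phase.
\end{thm}

Theorem~\ref{thm:lower} follows from Theorem~\ref{thm:long} by monotonicity. For the full soup we do not prove \eqref{eq:main} on the whole interval $(0,2)$, and our $\alpha_0$ is not explicit. What is missing is the verification of a condition on a bounded range of scales, see Proposition~\ref{prop:criterion}.

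\medskip

We keep only the loops of duration at most $T$ and follow two quantities as $T$ grows. The first, $A(T)$, is the mean capacity of the cluster of the origin. The second, $u(T)$, is the normalised probability that two independent walks of duration about $T$ are connected. Once $u$ is small,
\[
\frac{du}{d\log T}\approx\alpha u^2-2u^2,\qquad \frac{d\log A}{d\log T}\approx\alpha u .
\]
The term $\alpha u^2$ counts new loops which join the two walks. The term $-2u^2$ removes repeated connections between longer walks. Hence $u\sim((2-\alpha)\log T)^{-1}$, and $A$ grows like $(\log T)^{\alpha/(2-\alpha)}$. At $\alpha=2$ the two terms cancel, and Theorem~\ref{thm:long} rests on showing that the term of order $u^3$ is negative.

Differential equations in a cut-off scale were used by Hutchcroft \cite{H} to obtain logarithmic corrections in long-range percolation. For $\alpha=0$, the equation for $u$ is familiar from the renormalisation of random walk intersections \cite{D}. The sign of the cubic term was suggested by the two-loop formulas for coupled $O(n)$ models \cite{BGZ} in a replica limit. They predict the coefficient $4-8\alpha$; we prove the upper bound $4-\frac{11}3\alpha$ and do not use the prediction. The comparison of $\theta$ with $A$ follows \cite{CS,Gao,V1}, and expansions over chains of loops also appear in \cite{V2}.

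\medskip

{\it Outline of the paper.}
Section~\ref{sec:prelim} contains notation and standard facts. In Section~\ref{sec:first} we control the effect of raising the cut-off and compare $\theta$ with $A$. In Section~\ref{sec:proofs} we state the differential equations and deduce the theorems. Section~\ref{sec:lin} shows that the cluster of a long path is hit as if it were a weak potential along the path. The equations are proved to second order in Section~\ref{sec:second} and to third order in Section~\ref{sec:third}. Open problems are collected at the end.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}
We work with the $m$-soup, where $m\ge2$ and $\alpha\le3$. Unless stated otherwise, constants do not depend on $m$ or $\alpha$.

Let $X$ be the simple random walk in continuous time with jump rate $1$, and let $\ell_t$ be its bridge from $0$ to $0$ of duration $t$. We use the normalisation
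\[
\int f(x)\,dx=\frac4{\pi^2}\sum_{x\in\Z^4}f(x),\qquad p_t(x)=\frac{\pi^2}4\,\PP[X_t=x].
\]
Norms, convolutions and the scalar product $(f,f')$ refer to $dx$. We give the loops independent exponential holding times. Then $\mu$ is the restriction to non-constant loops of the measure
\begin{equation}\label{eq:mu}
\int dy\int_0^\infty\frac{dt}t\,p_t(0)\,\mathrm{Law}(y+\ell_t),
\end{equation}
see \cite{LJ}. A \emph{path} of duration $t$ is either $X[0,t]$ or $\ell_t$, and we often identify it with its range. A \emph{probe} is a path translated by $x$, where $x$ is integrated against $dx$. The resulting integral is denoted by $\av{\cdot}$. It is stationary and reversible for walks, and invariant under cyclic time shifts for bridges.

Let $\cL_s$ be the set of loops of the soup with duration at most $s$. We write $D\lr_sD'$ if $D$ and $D'$ intersect or are joined by a chain of loops from $\cL_s$. Let $\cC_s(D)=\{x:D\lr_s x\}$ and
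\[
\tau_s(D,D')=\PP[D\lr_sD'],\qquad K_s(D,D')=\int\tau_s(D,x+D')\,dx .
\]
Paths substituted for $D$ or $D'$ are independent of each other and of the soup.

\subsection{Facts about random walk}
For $t\ge1$ we have the standard estimates (see \cite[Chapter 2]{LL})
\begin{equation}\label{eq:heat}
p_t(x)=t^{-2}e^{-2|x|^2/t}+O(t^{-3}),\quad p_t(x)\le Ct^{-2}e^{-c|x|/\sqrt t},\quad \|p_t(\cdot+z)-p_t\|_1\le \frac{C|z|}{\sqrt t}.
\end{equation}
An arc of $\ell_t$ of duration $b\le3t/4$ and displacement $z$ has density $p_{t-b}(z)/p_t(0)\le C$ with respect to the walk. We call this \emph{comparison with the walk}. The diameter of a path of duration $t$ has an exponential tail on the scale $\sqrt t$.

For a finite set $D$, let
\[
\Capa_t(D)=t^{-1}\av{1\{X[0,t]\text{ hits }D\}}.
\]
This function of $D$ is monotone, subadditive and translation invariant. By stationarity, $t\Capa_t(D)$ is increasing and concave in $t$. So $\Capa_t(D)$ decreases to a limit $\Capa(D)=\Capa_\infty(D)$, which is $4/\pi^2$ times the usual capacity. If $\diam D\le\sqrt t$ and $t\ge1$, then $\Capa_t(D)\le C\Capa(D)\le C't$, because the Green function killed at rate $1/t$ is comparable on $D$ with the unkilled one. Covering by boxes gives, for every $D$,
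\begin{equation}\label{eq:capcomp}
\Capa_t(D)\le C(1+\diam D/\sqrt t)^4\min\{t,\Capa(D)\}.
\end{equation}
We also use $\E\Capa(X[0,t])\asymp t/\log t$, see \cite[(1.4)]{ASS}.

The next lemma is a form of Khas'minskii's argument.

\begin{lem}\label{lem:kh}
Let $f\ge0$ be a monotone, subadditive and translation invariant function of finite sets. If $\gamma$ is a path of duration $t\ge1$ and $M=\E f(X[0,t])$, then $\PP[f(\gamma)>\lambda M]\le Ce^{-c\lambda}$.
\end{lem}
\begin{proof}
Start a new stretch of the walk whenever $f$ of the current stretch exceeds $2M$. Since $f(\{0\})\le M$, every stretch has $f\le3M$. Given the past, a stretch is completed within time $t$ with probability at most $\frac12$. For a bridge, compare both halves with the walk.
\end{proof}

\subsection{Properties of the loop soup}
The Harris and BK inequalities \cite{G} apply to the independent indicators of presence of the discrete loops, as in \cite[Section 5.5]{CS}. We also use the Mecke formula. Given $\cC_s(D)$, the loops avoiding this set form a Poisson process dominated by the soup. Hence $\cC_s(D\cup D')$ is stochastically dominated by the union of $\cC_s(D)$ and an independent copy of $\cC_s(D')$.

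By \eqref{eq:mu}, the loops with duration in $dt$, $t\ge1$, which hit $D$ have measure at most $Ct^{-2}\Capa_t(D)\,dt$. Also, for $n\ge\sqrt s\ge1$,
\begin{equation}\label{eq:wide}
\mu(\text{duration}\le s,\ \diam\ge n,\ \text{hits }B(n))\le Ce^{-cn/\sqrt s}.
\end{equation}
The following is a sharper form of \cite[Lemma 2.7]{CS}.

\begin{lem}\label{lem:ann}
There exist $\delta_0,c_*>0$ such that, uniformly over $\delta\le\delta_0$ and $D\subset B(\delta n)$,
\[
\mu(\text{hits $D$ and }\partial B(n))=(c_*+O(\delta)+o(1))\Capa(D)\,n^{-2}\qquad\text{as }n\to\infty.
\]
The loops of duration at most $s$ contribute at most $Ce^{-cn/\sqrt s}\Capa(D)n^{-2}$.
\end{lem}
\begin{proof}
Let $\rho_k$ be the time of the $k$-th return to $D$ after a visit to $\partial B(n)$. As shown in the proof of \cite[Lemma 2.7]{CS}, the measure equals $\sum_{k\ge1}k^{-1}\sum_{x\in D}\PP_x[X_{\rho_k}=x]$. The exit distribution of $B(n)$ from any point of $B(\delta n)$ is pointwise $1+O(\delta)$ times the one from $0$. So the inner sum is $((1+O(\delta))q)^k$, where $q=\PP_0[\rho_1<\infty]=O(\delta^2)$. The last exit decomposition, the asymptotics of the Green function and the invariance principle give $q=(c_*+O(\delta)+o(1))\Capa(D)n^{-2}$.

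If the duration is at most $s$, one factor $q$ can be replaced by the maximal probability of hitting $D$ from $\partial B(n)$ within time $s$. The strong Markov property, applied when the walk has moved by $n/4$, bounds this by $Ce^{-cn/\sqrt s}\Capa(D)n^{-2}$.
\end{proof}

\section{First results for the soup with a cut-off}\label{sec:first}

Define
\[
U(t,t';s)=\frac{\E K_s(X[0,t],X'[0,t'])}{tt'}=\frac{\E\Capa_{t'}(\cC_s(X[0,t]))}{t},\qquad g(s)=U(s,s;s),
\]
\[
f_s(D)=\E\Capa_s(\cC_s(D)),\qquad A(s)=\E\Capa(\cC_s(0)).
\]
The function $U$ is symmetric and non-increasing in $t,t'$, and non-decreasing in $s$. By \eqref{eq:capcomp} and Lemma~\ref{lem:kh}, the value $g_0(s)$ of $g(s)$ for the empty soup is of order $1/\log s$. In particular, $g(s)\ge c/\log s$ for large $s$.

\subsection{Chains of long loops}

\begin{lem}\label{lem:chain}
If $1\le s\le T$ and $g(s)\log(T/s)\le c$, then for all finite $D,D'$,
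\begin{equation}\label{eq:chain}
K_T(D,D')\le K_s(D,D')+C\log(T/s)f_s(D)f_s(D').
\end{equation}
Consequently, $g(T)\le U(s,s;T)\le2g(s)$, and for every $t\in[s,\infty]$,
\begin{equation}\label{eq:chain2}
\E\Capa_t(\cC_T(D))\le\E\Capa_t(\cC_s(D))+Cg(s)\log(T/s)f_s(D).
\end{equation}
\end{lem}
\begin{proof}
Choose a connection from $D$ to $D'$ with the fewest loops of duration in $(s,T]$, say $\ell^1,\dots,\ell^k$. The events $D\lr_s\ell^1$, $\ell^1\lr_s\ell^2$, \dots, $\ell^k\lr_sD'$ occur disjointly, since a cluster of $\cL_s$ serving two links would allow us to skip a loop.

Let $\mu_0=\alpha\int_s^Tt^{-1}p_t(0)\mathrm{Law}(\ell_t)\,dt$, and view $K_s$ as an integral operator on $L^2(\mu_0)$. By the Mecke formula and the BK inequality, the chains with $k\ge1$ loops contribute at most the scalar product of $K_s(D,\cdot)$ and $K_s^{k-1}K_s(\cdot,D')$ in this space. For $t\ge s$, Lemma~\ref{lem:kh} gives
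\begin{equation}\label{eq:L2}
\E K_s(D,\ell_t)^2\le Ct^2f_s(D)^2,\qquad \E f_s(\ell_t)^2\le Ct^2g(s)^2 .
\end{equation}
So the squared norm of $K_s(D,\cdot)$ is at most $C\log(T/s)f_s(D)^2$, and the Hilbert--Schmidt norm of $K_s$ is at most $Cg(s)\log(T/s)\le\frac12$. Summing over $k$ proves \eqref{eq:chain}. The consequences follow by taking walks for $D$ and $D'$.
\end{proof}

\subsection{Regular scales}
Let $\psi_s(n)=\PP[B(n)\lr_sB(2n)^c]$. We call $s\ge1$ \emph{regular} if $\psi_s(R\sqrt s)\le c_1$, where the absolute constants $c_1$ and $R$ are fixed in the next proof.

\begin{lem}\label{lem:reg}
Let $s$ be regular.
\begin{itemize}\itemsep0pt
\item[a)] $\psi_s(n)\le C\exp\{-(n/\sqrt s)^c\}$ for all $n\ge\sqrt s$.
\item[b)] If $g(s)\le c$, then every $T\in[R^4s,R^8s]$ is regular.
\end{itemize}
\end{lem}
\begin{proof}
a) We argue as in \cite[Lemma 4.1]{CS}. If no loop of diameter at least $n$ hits $B(200n)$, a crossing at scale $100n$ contains two disjoint crossings at scale $n$, each located at one of boundedly many places. Thus $\psi_s(100n)\le C\psi_s(n)^2+Ce^{-cn/\sqrt s}$. For $c_1$ small and all large $R$, induction gives $\psi_s(100^kR\sqrt s)\le e^{-2^k}$. Other values of $n$ are treated by covering.

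b) Let $n=R\sqrt T$. By the last bound and \eqref{eq:wide}, with probability tending to $1$ as $R\to\infty$, all clusters of $\cL_s$ and all loops of $\cL_T$ which hit $B(3n)$ have diameter at most $\sqrt{RT}$. A crossing then contains a disjointly connected chain of $k=\lfloor c\sqrt R\rfloor$ loops of duration in $(s,T]$, the first of which is rooted in $B(3n)$. By the proof of Lemma~\ref{lem:chain}, the expected number of such chains is at most $Cn^4s^{-2}2^{-k}\le CR^{20}2^{-k}$. We fix $R$ so large that the total is below $c_1$.
\end{proof}

We say that $H(s,\eps)$ holds if
\[
s\ge\max\{1,m/(2R^4)\},\qquad g(s)\le\eps,\qquad\text{all scales in }[s,R^4s]\text{ are regular}.
\]
For small $\eps$, the two lemmas then show that every $t\in[s,se^{c/\eps}]$ is regular and satisfies $g(t)\le2\eps$.

\subsection{The one-arm probability and the mean capacity}

\begin{lem}\label{lem:arm}
Suppose that all large scales are regular. Let $\rho_s$ be the radius of $\cC_s(0)$. For all large $n$ and $s$,
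\begin{gather}
c\alpha A(cn^2)\le n^2\theta(n)\le CA(n^2),\label{eq:arm}\\
\E\big[(1+\rho_s/\sqrt s)^k\Capa_s(\cC_s(0))\big]\le C_kA(s)\qquad(k\ge0).\label{eq:mom}
\end{gather}
If in addition $g(s)\to0$ and $A$ is slowly varying, then $n^2\theta(n)\sim\alpha c_*A(n^2)$.
\end{lem}
\begin{proof}
The recursion below is of the kind used in \cite{Gao}. Fix an integer $b\ge1/\delta_0$. In a chain of distinct loops from $0$ to $\partial B(3bn)$, consider the first loop that hits $\partial B(n)$. If it stays in $B(bn)$, use the BK inequality. Otherwise apply Lemma~\ref{lem:ann} to the cluster of $0$ formed by the loops of $\cL_s$ inside $B(n-1)$. This gives
\begin{equation}\label{eq:rec}
\PP[\rho_s\ge3bn]\le\theta(n)\psi_s(bn)+CA(s)n^{-2}e^{-cn/\sqrt s}.
\end{equation}
Take $s=(n/\lambda)^2$ with a large constant $\lambda$. By \eqref{eq:capcomp}, the probability that $\rho_s<3bn$ and some loop of duration greater than $s$ hits $\cC_s(0)$ is at most $C_\lambda A(s)/s$. Hence $(3bn)^2\theta(3bn)\le\frac12n^2\theta(n)+CA(n^2)$. Since $A$ is increasing and bounded below, the upper bound in \eqref{eq:arm} follows. Inserting it into \eqref{eq:rec} gives
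\begin{equation}\label{eq:tail}
\PP[\rho_s\ge\lambda\sqrt s]\le CA(s)s^{-1}e^{-\lambda^c}\qquad(\lambda\ge1).
\end{equation}
Together with \eqref{eq:capcomp} this proves \eqref{eq:mom}. In particular, $f_s(\{0\})\le CA(s)$.

Now fix a small $\delta$ and then a large $\lambda$, and let $s=(n/\lambda)^2$. The cluster of $0$ formed by the loops inside $B(\delta n)$ is independent of the loops that reach $\partial B(n)$. It contains $\cC_s(0)$ if $\rho_s\le\delta n$. So Lemma~\ref{lem:ann} and \eqref{eq:mom} give
\[
n^2\theta(n)\ge\alpha\big(c_*-O(\delta)-O((\delta\lambda)^{-1})-o(1)\big)A(s),
\]
which includes the lower bound in \eqref{eq:arm}.

Conversely, suppose that $0\lr\partial B(n)$ and $\rho_s<\delta n$. Then some loop $\ell$ of duration greater than $s$ hits $\cC_s(0)$, and one of three things happens:
\begin{itemize}\itemsep0pt
\item $\ell$ reaches $\partial B((1-\delta)n)$;
\item $\ell$ does not, but its cluster in the loops of $\cL_s$ avoiding $\cC_s(0)$ reaches $\partial B(n)$;
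\item this cluster is hit by another loop of duration greater than $s$.
\end{itemize}
The first case has probability at most $\alpha(c_*+O(\delta)+o(1))A(s)n^{-2}$. By \eqref{eq:L2}, the other two have probability at most
\begin{multline*}
C\int_s^\infty\frac{dt}{t^3}\,\E\Big[K_s(\{0\},\ell_t)\Big(\delta^{-4}\psi_s(\delta n/4)+\min\{1,f_s(\ell_t)/s\}\Big)\Big]\\
\le\frac{CA(s)}s\Big(\delta^{-4}e^{-c(\delta\lambda)^c}+g(s)\log\frac1{g(s)}\Big).
\end{multline*}
Add \eqref{eq:tail} for the event $\rho_s\ge\delta n$. Then let $n\to\infty$, $\lambda\to\infty$ and $\delta\to0$, in this order.
\end{proof}

\section{The one-arm probability: proofs of the theorems}\label{sec:proofs}

Given $T$, let $W$ and $W'$ be independent walks, killed at independent exponential times of mean $T$. Set
\[
u(T)=T^{-2}\,\E K_T(W,W').
\]
We write $Y\lesssim Y'$, or $Y=O^*(Y')$, if $|Y|\le\log^C(1/\eps)\,Y'$. The following proposition is the core of the paper. It is proved in Sections~\ref{sec:lin}--\ref{sec:third}.

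\begin{prop}\label{prop:flow}
There is an absolute constant $N$ with the following property. Assume $H(s,\eps)$ with $\eps$ small. Then on $[s\eps^{-N},s\eps^{-3N}]$ the function $u$ is absolutely continuous, $u(T)=g(T)+O^*(\eps^2)$, and almost everywhere
\begin{align}
Tu'(T)&=(\alpha-2)u^2+O^*(\eps^3),\label{eq:flow2}\\
Tu'(T)&\le(\alpha-2)u^2+\big(4-\tfrac{11}3\alpha\big)u^3+o(\eps^3).\label{eq:flow3}
\end{align}
Here $o(\cdot)$ refers to $\eps\to0$ and is uniform in all other parameters. If \eqref{eq:mom} holds at $s$, then $A$ is absolutely continuous on the same interval and
\begin{equation}\label{eq:flowA}
TA'(T)=\big(\alpha u+O^*(\eps^2)\big)A(T).
\end{equation}
\end{prop}

It yields a finite-size criterion.

\begin{prop}\label{prop:criterion}
There exists $\eps_0>0$ such that, if $m\ge2$, $0<\alpha\le2+\eps_0$ and $H(s,\eps_0)$ holds for some $s$, then the conclusion of Theorem~\ref{thm:long} corresponding to $\alpha$ holds for the $m$-soup.
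\end{prop}
\begin{proof}
We first replace $\eps$ by $u(T)$ in the error terms. Let $S_0=s$, $e_k=g(S_k)$ and $S_{k+1}=S_ke_k^{-N}$. As long as the $e_k$ are small, $H(S_k,e_k)$ holds and $e_{k+1}\le2e_k$.

If $e_{k+1}<e_k^{3/2}$ for all $k$, then $e_k\to0$ and $\log S_k\le\log s+2N\log(1/e_k)$. This contradicts $e_k\ge c/\log S_k$. So there is a first $k$ with $e_{k+1}\ge e_k^{3/2}$. Then $S_{k+2}\le S_ke_k^{-3N}$, and Proposition~\ref{prop:flow} shows that $u$ and $g$ equal $e_{k+1}+O^*(e_k^2)$ on $[S_{k+1},S_{k+2}]$. In particular $e_{k+2}\ge e_{k+1}/2$.

By induction, as long as $u$ stays small, $u\asymp e_j$ on $[S_{j+1},S_{j+2}]$ for all $j>k$. So from $S_{k+2}$ on, \eqref{eq:flow2} and \eqref{eq:flow3} hold with $\eps$ replaced by $u(T)$. They give
\begin{equation}\label{eq:ode}
Tu'\le-\tfrac14u^2\quad\text{if }\alpha\le\tfrac32,\qquad Tu'\le(\alpha-2)u^2-u^3\quad\text{if }\alpha\ge\tfrac32 .
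\end{equation}
Thus $u$ never exceeds $5\eps_0$, and the induction continues forever. All large scales are regular. Therefore Lemma~\ref{lem:arm} applies, and \eqref{eq:flowA} holds for large $T$ with $\eps$ replaced by $u(T)$. Write $x=\log T$.

If $\alpha<2$, then $u\to0$ by \eqref{eq:ode}, and $\frac{d}{dx}u^{-1}=2-\alpha+O(u\log^C(1/u))$. So $u^{-1}\sim(2-\alpha)x$. Inserting this into the error term gives
\[
u=\frac1{(2-\alpha)x}+O\Big(\frac{\log^Cx}{x^2}\Big),
\]
with constants now depending on $\alpha$ and $m$. By \eqref{eq:flowA}, $\log A-\frac\alpha{2-\alpha}\log x$ has an integrable derivative in $x$, and hence a finite limit. The last part of Lemma~\ref{lem:arm} gives \eqref{eq:main}.

If $\alpha=2$, then $-u^3\log^C(1/u)\le du/dx\le-u^3$. So $u=x^{-1/2+o(1)}$ and $\log A=x^{1/2+o(1)}$.

If $\alpha>2$, then $\limsup u\le\alpha-2$ by \eqref{eq:ode}. By \eqref{eq:flow2}, $u$ increases whenever it is small enough compared with $\alpha-2$, so $\liminf u>0$. Hence $T^c\le A(T)\le T^{4(\alpha-2)}$ for large $T$. In the last two cases we conclude by \eqref{eq:arm}.
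\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:small}, \ref{thm:lower} and \ref{thm:long}]
Let $b=\E\#\cC_{R^4s}(0)-1$. A union bound gives $g(s)\le g_0(s)+Cb$, and $\psi_t(R\sqrt t)\le Cs^2b$ for $t\in[s,R^4s]$. So $H(s,\eps_0)$ holds if $s$ is large, $s\ge m/(2R^4)$ and $b\le s^{-3}$. Let $b'$ be the expected number of vertices other than $0$ covered by the loops of $\cL_{R^4s}$ through $0$. Comparison with a branching process gives $b\le2b'$ when $b'\le\frac12$.

For $m=2$, fix a large $s$ and note that $b'\to0$ as $\alpha\to0$. This proves Theorem~\ref{thm:small}. For large $m$, take $s=m/(2R^4)$. A loop of $\cL_{R^4s}$ makes at least $m$ jumps in time at most $m/2$, so $b'\le Ce^{-cm}$ for all $\alpha\le3$. This proves Theorem~\ref{thm:long}. Theorem~\ref{thm:lower} follows because $\theta(n)$ increases with $\alpha$ and decreases with $m$.
\end{proof}

\section{Hitting the cluster of a long path}\label{sec:lin}

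From now on we assume $H(s,\eps)$ and fix $T\in[s\eps^{-N},s\eps^{-3N}]$. We choose a large absolute constant $J$, and then $N$ large in terms of $J$. Set
\[
s_1=s(T/s)^{1/4},\qquad s_2=s(T/s)^{1/2},\qquad \cW=[\eps^{2J}T,\,T/\eps].
\]
An error is \emph{negligible} if it is at most $\eps^{cN}$ times the power of $T$ carried by the main term, with $c$ absolute. It remains so after multiplication by $\eps^{-CJ}$.

We say that $Y\lesssim Y'$ \emph{with overwhelming probability} (w.o.p.) if for every $k$ there is $C_k$ such that $\PP[Y>\log^{C_k}(1/\eps)Y']\le\eps^k$ for small $\eps$. By Lemma~\ref{lem:reg}, for $s\le\sigma\le t\le T/\eps$, the radius of the $\cL_\sigma$-cluster of a path of duration $t$ has a stretched exponential tail on the scale $\sqrt t$. After division by the appropriate power of $T$, all variables below have second moments at most $\eps^{-CN}$. So the exceptional events in w.o.p.\ statements contribute negligibly to expectations, and we will not mention them again.

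When a path is cut into pieces, an incomplete last piece is dropped. By subadditivity, this costs a relative error of the order of the ratio of the durations.

For a path $\gamma$ of duration $t$, define its smoothed occupation density and its overlap with $\gamma'$ by
\[
\nu_\gamma(z)=\int_0^tp_{s_1}(z-\gamma(a))\,da,\qquad I(\gamma,\gamma')=\int\nu_\gamma(\gamma'(b))\,db .
\]
The \emph{skeleton} of spacing $d$ of a probe $\gamma'$ consists of its positions at the multiples of $d$. Here $d$ divides the duration, and is at most half of it for a bridge. A bar denotes conditional expectation given the skeleton, $\gamma$ and the soup.

\begin{prop}\label{prop:lin}
There is a number $u_0\in[0,2\eps]$ such that the following holds for every path $\gamma$ of duration $t\in\cW$ and every $\sigma\in[s,T/\eps]$.
\begin{itemize}\itemsep0pt
\item[a)] For every $t'\in[s_2,\infty]$, the $L^2$ norm of $\E[\Capa_{t'}(\cC_\sigma(\gamma))\mid\gamma]-u_0t$ is $O^*(\eps^2t)$.
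\item[b)] For every probe $\gamma'$ of duration $t'\in\cW$ and every spacing $d\in\cW$,
\[
\E\Big\langle\Big|\,\overline{1\{\gamma'\text{ hits }\cC_\sigma(\gamma)\}}-u_0\overline{I(\gamma,\gamma')}\,\Big|\Big\rangle\lesssim\eps^2tt'.
\]
If $\sigma=s$, this holds without $\E$ outside an event of negligible probability.
\end{itemize}
\end{prop}

The proof uses three lemmas. Tile $\Z^4$ by boxes $\Delta$ of side $\lceil\sqrt s\rceil$, and let
\[
\Theta_x(D)=\sum_\Delta\frac{\Capa_s(D\cap\Delta)}{s_1+\operatorname{dist}(x,\Delta)^2},\qquad\Theta(D)=\sup_x\Theta_x(D).
\]
These functions of $D$ are monotone and subadditive. The first lemma says that clusters are thin. Let $G_\infty=\int_0^\infty p_t\,dt$.

\begin{lem}\label{lem:thin}
If $\gamma$ is a path of duration $t\in[s,T/\eps]$ and $\sigma\le T/\eps$, then w.o.p.\ $\Theta(\cC_\sigma(\gamma))\lesssim\eps$ and $\|G_\infty*\nu_\gamma\|_\infty\lesssim1$.
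\end{lem}

The second lemma says that a thin set is rarely hit twice. Cut a probe of duration $t'$ into pieces of duration $r\in[s_1,t']$, with $r\le t'/100$ for a bridge. Let $\chi_j$ be the indicator that the $j$-th piece hits a given finite set $D$, and let $\cN=\sum_j\chi_j$.

\begin{lem}\label{lem:split}
For every $x$,
\begin{equation}\label{eq:delay}
\sum_{j\ge0}\PP_x\big[X[s_1+jr,s_1+(j+1)r]\text{ hits }D\big]\le C\Theta(D).
\end{equation}
Moreover, $\av{\cN}=t'\Capa_r(D)(1+O(r/t'))$, and for $k=2,3$,
\[
\Big\langle\binom\cN k\Big\rangle\le Ct'\Capa_s(D)\,\Theta(D)^{k-2}\big(\Theta(D)+s_1/r\big).
\]
\end{lem}

The third lemma is a law of large numbers. Let $u_{r,\sigma}=\lim_{t\to\infty}U(t,r;\sigma)$.

\begin{lem}\label{lem:lln}
Let $s\le\sigma\le r$ and $r\ge s_1$. Let $\gamma$ be a path of duration $t\in[r,T/\eps]$, and let $D=\cC_\sigma(\gamma)$.
\begin{itemize}\itemsep0pt
\item[a)] $\E|\Capa_r(D)-u_{r,\sigma}t|\le Ct(r/t)^{1/4}$.
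\item[b)] If the spacing satisfies $d\ge r$ and $\sqrt{rd}\le t$, then $\E\av{|\overline\cN-u_{r,\sigma}\overline I|}\le Ctt'(r/d)^c$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Take $r=s_2$, $u_0=u_{s_2,s}$ and $D=\cC_s(\gamma)$. W.o.p.\ $\Theta(D)\lesssim\eps$ and $\diam D\lesssim\sqrt t$, and therefore $\Capa_s(D)\lesssim\eps t$. Since $0\le\cN-1\{\cN\ge1\}\le\binom\cN2$, Lemma~\ref{lem:split} gives w.o.p.
\[
\av{\cN-1\{\cN\ge1\}}\lesssim\eps^2tt'.
\]
For walks this is uniform in $t'$, and letting $t'\to\infty$ gives $\Capa_{s_2}(D)-\Capa(D)\lesssim\eps^2t$. The errors in Lemma~\ref{lem:lln} are negligible. With Markov's inequality, both claims follow for $\sigma=s$.

Raising the cut-off only adds connections. For b), their mass is $O^*(\eps^2tt')$ by \eqref{eq:chain}. For a), use \eqref{eq:chain2} and $\E f_s(\gamma)^2\le C\eps^2t^2$.
\end{proof}

By a), $U(t,t';\sigma)=u_0+O^*(\eps^2)$ for $t,t',\sigma\in\cW$. Lifetimes of $W,W'$ below $\cW$ contribute a relative error $O(\eps^{2J})$ by monotonicity, and w.o.p.\ the lifetimes are $O^*(T)$. So
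\[
g(T)=u_0+O^*(\eps^2),\qquad u(T)=u_0+O^*(\eps^2).
\]
We may thus replace $u_0$ by $u=u(T)$ in Proposition~\ref{prop:lin}, and apply it to killed walks with $T$ in place of the duration. We now turn to the three lemmas.

\subsection{Proof of Lemma~\ref{lem:thin}}
\emph{Step 1.} Cut $\gamma$ into an even number of equal pieces of duration at most $s$ and comparable to $s$. Let $\gamma^+$ be the union of the clusters of the pieces, each taken in its own copy of $\cL_s$. We show that $\Theta(\gamma^+)\lesssim\eps$ w.o.p. By comparison we may take $\gamma$ to be a walk.

Let $x_i$ be the starting point of the $i$-th piece. W.o.p.\ all the clusters have radius $O^*(\sqrt s)$. Let $Y_i$ be $\Capa_s$ of the $i$-th cluster if it obeys this bound, and $0$ otherwise. Then $Y_i$ is independent of the past, $Y_i\lesssim s$ and $\E Y_i\le\eps s$. W.o.p.
\[
\Theta_x(\gamma^+)\lesssim\sum_i\frac{Y_i}{s_1+|x-x_i|^2}.
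\]
Each term is at most $\eps$. Since $\E(s_1+|x-X_a|^2)^{-1}\le C/(s_1+a)$, the conditional mean of the remaining sum is $O^*(\eps)$ at every time. The stopping argument of Lemma~\ref{lem:kh} shows that the sum is $O^*(\eps)$ w.o.p. The function $\Theta_x$ changes by a bounded factor when $x$ moves by $\sqrt{s_1}$, so a union bound over $\eps^{-CN}$ points controls the supremum. The same argument with $Y_i=s$ bounds $G_\infty*\nu_\gamma(x)\le C\int(s_1+|x-\gamma(a)|^2)^{-1}da$.

\emph{Step 2.} Let $D_0=\gamma^+$. Let $D_{n+1}$ be the union of the sets $\ell^+$ over the loops $\ell$ of a fresh soup which have duration in $(s,T/\eps]$ and hit $D_n$. Exploring the cluster generation by generation shows that $\cC_\sigma(\gamma)$ is stochastically dominated by $\bigcup_nD_n$.

By Cauchy--Schwarz and Lemma~\ref{lem:kh}, $\E\Capa_s(D_{n+1})\lesssim\eps\,\E\Capa_s(D_n)$. Also $\PP[D_{n+1}\ne\emptyset]\le C\E\Capa_s(D_n)/s$. So for each $k$, a bounded number of generations suffices with probability $1-\eps^k$. It remains to show that $\Theta(D_n)\lesssim\eps$ implies $\Theta(D_{n+1})\lesssim\eps$ w.o.p.

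Call a loop $\ell$ of duration $a$ good if
\[
\diam\ell^+\lesssim\sqrt a,\qquad\sum_\Delta\Capa_s(\ell^+\cap\Delta)\lesssim a,\qquad\Theta(\ell^+)\lesssim\eps .
\]
By Step 1, w.o.p.\ all loops hitting $D_n$ are good. If a good loop hits $\Delta$, then
\[
\Theta_x(\ell^+)\lesssim\frac a{s_1+\operatorname{dist}(x,\Delta)^2}.
\]
Indeed, use the third property when the denominator is $O^*(a)$, and the first two otherwise. The loops with duration in $da$ that hit $D_n\cap\Delta$ have intensity at most $Ca^{-2}\Capa_s(D_n\cap\Delta)\,da$. Therefore the Poisson sum $\sum\Theta_x(\ell^+)$ over good loops has mean $O^*(\Theta_x(D_n))=O^*(\eps)$, and its terms are $O^*(\eps)$. By its exponential moment, the sum is $O^*(\eps)$ w.o.p. A union bound over $x$ finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:split}}
By subadditivity, it suffices to prove \eqref{eq:delay} with intervals of length $s$ and for $D\subset\Delta$. Let $h(z)=\PP_z[X[0,s]\text{ hits }D]$. Cauchy--Schwarz and Lemma~\ref{lem:kh} give
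\[
\int h(z)\big(1+\operatorname{dist}(z,\Delta)^2/s\big)\,dz\le Cs\Capa_s(D).
\]
By \eqref{eq:heat}, $\sum_jp_{s_1+js}(z-x)\le Cs^{-1}(s_1+|z-x|^2)^{-1}$. Together these prove \eqref{eq:delay}.

The formula for $\av\cN$ is immediate for a walk. A piece of a bridge with displacement $z$ has density $1+O((r+|z|^2)/t')$, and we use Cauchy--Schwarz and Lemma~\ref{lem:kh} again.

Let the probe be a walk, and let $\chi_j'$ be the indicator that the $j$-th piece hits $D$ within its first $s_1$ units of time. Then
\begin{equation}\label{eq:early}
\Big\langle\sum_j\chi'_j\Big\rangle\le t'(s_1/r)\Capa_s(D).
\end{equation}
By \eqref{eq:delay}, $\sum_{j>i}\chi_j$ is at most $\chi'_{i+1}$ plus a variable whose conditional mean, given the first $i$ pieces, is at most $C\Theta(D)$. This proves the case $k=2$. For $k=3$ the same step leaves the additional sum $\sum_{i<j}\chi_i\chi'_{j+1}$. By \eqref{eq:delay} for the reversed walk, its integral is at most $C\Theta(D)$ times \eqref{eq:early}.

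For a bridge, any three pieces lie in one of boundedly many fixed arcs of duration at most $3t'/4$, and we compare with the walk.\qed

\subsection{Proof of Lemma~\ref{lem:lln}}
a) Consider the two halves of a walk of duration $2b$ as independent walks from the midpoint, and cut both into pieces of duration $r$. Suppose that the $i$-th piece of one half and the $j$-th piece of the other start at distance $z$. By Lemma~\ref{lem:reg}, the expected mass of the probes of duration $r$ that hit both of their clusters is at most $Cr^2(1+z^2/r)^{-3}$. Its average over the starting points is at most $Cr^2(1+i+j)^{-2}$. Summing over $i$ and $j$,
\[
0\le U(b,r;\sigma)-U(2b,r;\sigma)\le C(r/b)\log(2b/r).
\]
Hence $0\le U(b,r;\sigma)-u_{r,\sigma}\le C(r/b)^{1/2}$.

If $\gamma$ is a walk, cut it into blocks of duration about $b=\sqrt{rt}$. Then $\Capa_r(D)$ is stochastically dominated by a sum of $t/b$ independent copies of $\Capa_r(\cC_\sigma(X[0,b]))$. Each copy has $L^2$ norm at most $Cb$, by subadditivity and \eqref{eq:capcomp}. Since $\E\Capa_r(D)\ge u_{r,\sigma}t$, the error is at most $Ct(r/b)^{1/2}+C\sqrt{tb}$, as claimed.

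A bridge is the union of three arcs of duration $t/3$. By Bonferroni's inequality, $\Capa_r(D)$ differs from the sum of the three capacities by at most the sum of the three pairwise defects of additivity. Any two of the arcs form an arc of duration $2t/3$. So all these terms are controlled by comparison with the walk.

b) By additivity and comparison, we may assume that the probe is a walk of duration $d$ with endpoints $x,y$. Let $k(z,z')\,dz\,dz'$ be the measure of the endpoints of the walk probes of duration $r$ that hit $D$. Then
\[
p_d(y-x)\,\overline\cN=\sum_j\iint p_{jr}(z-x)\,k(z,z')\,p_{d-(j+1)r}(y-z')\,dz\,dz',
\]
and we have to estimate this function in $L^1(dx\,dy)$.

Cut $\gamma$ into blocks of duration about $b=\sqrt{rd}$, with starting points $x_i$, and define $k_i$ from the cluster of the $i$-th block. Then $k\le\sum_ik_i$. By a), up to a total expected error $Crt(r/b)^{1/4}$, we may replace $k$ by $\sum_ik_i$ and assume that each $k_i$ has mass $u_{r,\sigma}br$. By Lemma~\ref{lem:reg}, we may also assume that $k_i$ is supported within distance $(bd)^{1/4}$ of $(x_i,x_i)$. By the last bound in \eqref{eq:heat}, moving all its mass to this point costs $Ctd(r/d)^c$ in total. We arrive at
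\[
u_{r,\sigma}\,br\sum_{i,j}p_{jr}(x_i-x)\,p_{d-(j+1)r}(y-x_i).
\]
The same computation applies to $\overline I$, for which the kernel of each block has mass exactly $br$.\qed

\section{The equations to second order}\label{sec:second}

In this section we prove \eqref{eq:flow2} and \eqref{eq:flowA}. A bridge with duration in $\cW$ has at least $m$ jumps w.o.p., because $s\ge m/(2R^4)$. So deleting the short loops changes the formulas below only negligibly, and we suppress it.

Let $G=\int_0^\infty e^{-t/T}p_t\,dt$, and let $h(x)$ be the probability that a killed walk from $x$ hits $\cC_T(W)$. We write $\avv{\cdot}$ for the average over $W$ and over two probes, a killed walk $W'$ and a bridge $\ell=\ell_t$. Given these three paths, let
\[
P_t=\PP[W\lr_t\ell,\ \ell\lr_tW',\ W\not\lr_tW'].
\]

\begin{lem}\label{lem:exact}
The function $u$ is absolutely continuous, and $Tu'(T)=-2Q+\alpha\Lambda$, where
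\[
Q=T^{-2}\,\E\|h\|_2^2,\qquad\Lambda=T^{-2}p_T(0)\avv{P_T}.
\]
\end{lem}
\begin{proof}
The parameter $T$ enters through the cut-off and through the two lifetimes. A new loop creates a connection exactly on the event defining $P_t$. So the Mecke formula and \eqref{eq:mu} give the term $\alpha\Lambda$.

For the lifetimes, fix a set $D$, put $\kappa=1/T$ and $a_t=t\Capa_t(D)$, and define $h$ from $D$. Then $\kappa\int h=\kappa^2\int e^{-\kappa t}a_t\,dt$. Two walks from the same point form a single walk, so
\[
\int h^2=\kappa^2\iint e^{-\kappa(t+t')}(a_t+a_{t'}-a_{t+t'})\,dt\,dt'=\partial_\kappa\Big(\kappa\int h\Big).
\]
Since $u=\kappa^2\E\int h$, the lifetime of $W'$ contributes $-Q$. By symmetry, so does that of $W$.
\end{proof}

Equation \eqref{eq:flow2} follows from the next two lemmas, since $T^2p_T(0)=1+O(1/T)$.

\begin{lem}\label{lem:Q}
$Q=u^2+O^*(\eps^3)$.
\end{lem}
\begin{proof}
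Let $\phi=G*\nu_W$. Proposition~\ref{prop:lin} gives $\E\|h-u\phi\|_1\lesssim\eps^2T^2$. Write $h=h_1+h_2$, where $h_1$ is the probability of a hit after time $s_1$. W.o.p.\ $h_1\lesssim\eps$ and $\phi\lesssim1$ everywhere, by Lemma~\ref{lem:thin} and \eqref{eq:delay}. Also $0\le h_2\le1$, and $\E\|h_2\|_1\le s_1\E\Capa_s(\cC_T(W))$ is negligible. Thus $Q=u^2T^{-2}\E\|\phi\|_2^2+O^*(\eps^3)$. Finally,
\begin{equation}\label{eq:norm}
T^{-2}\,\E\|\phi\|_2^2=T^{-1}\int_0^\infty t^2e^{-t/T}p_{t+2s_1}(0)\,dt,
\end{equation}
which is $1$ up to a negligible error.
\end{proof}

\begin{lem}\label{lem:P}
For $t\in\cW$ with $t\le T$,
\begin{equation}\label{eq:Pup}
P_t\le\tau_t(W,\ell)\,\tau_t(\ell,W')\,\big(1-\tau_t(W,W')\big).
\end{equation}
Moreover, both $\avv{P_t}$ and $\avv{\tau_t(W,\ell)\tau_t(\ell,W')}$ equal $t^2T^2(u^2+O^*(\eps^3))$.
\end{lem}
\begin{proof}
Given $\cC_t(W)$, and on the event that it misses $W'$, the probability of $\ell\lr_tW'$ is at most $\tau_t(\ell,W')$. The Harris inequality then gives \eqref{eq:Pup}.

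Let $F_\sigma(\ell)=T^{-1}\E[K_\sigma(\ell,W)\mid\ell]$. It is an average of the quantities in Proposition~\ref{prop:lin}\,a), so
\begin{equation}\label{eq:F}
\E(F_\sigma(\ell)-ut)^2\lesssim\eps^4t^2.
\end{equation}
Hence $\avv{\tau_\sigma(W,\ell)\tau_\sigma(\ell,W')}=T^2\E F_\sigma(\ell)^2$ has the stated value for $\sigma=t$ and for $\sigma=s$. By the Harris inequality,
\[
P_t\ge\tau_s(W,\ell)\tau_s(\ell,W')-\PP[W\lr_s\ell,\ \ell\lr_sW',\ W\lr_tW'].
\]
To bound the last term, cut $W'$ into pieces of duration $s_1$. Some piece $i$ hits $\cC_s(\ell)$, and some piece $j$ hits $\cC_t(W)$.

Suppose that $|i-j|\ge2$. Given $W$, $\ell$ and the soup, \eqref{eq:delay} in both time directions bounds the mass of such $W'$ by $CT\Capa_s(\cC_s(\ell))\Theta(\cC_t(W))$. This is $O^*(\eps^2tT)$ w.o.p. The event $W\lr_s\ell$ has mass at most $C\eps tT$, so the total is $O^*(\eps^3t^2T^2)$.

Suppose that $|i-j|\le1$, and drop the condition $W\lr_s\ell$. The pieces of $W'$ which hit $\cC_t(W)$ have total mass at most $C\eps T^2$. W.o.p.\ $\ell$ passes within distance $O^*(\sqrt{s_1})$ of piece $j$, and the translates of $\ell$ which do so have volume $O^*(ts_1)$. The total, $O^*(\eps T^2ts_1)$, is negligible.
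\end{proof}

\begin{proof}[Proof of \eqref{eq:flowA}]
By the Mecke formula, with $\ell=\ell_T$ as a probe,
\[
TA'(T)=\alpha p_T(0)\,\E\Big\langle1\{0\lr_T\ell\}\big(\Capa(\cC_T(0)\cup\cC_T(\ell))-\Capa(\cC_T(0))\big)\Big\rangle .
\]
Let $V_\sigma(\ell)=\E[\Capa(\cC_\sigma(\ell))\mid\ell]$. By domination and subadditivity, the expectation is at most $\E[K_T(\{0\},\ell)V_T(\ell)]$. Restricting to $0\lr_s\ell$ and using the Harris inequality, it is at least
\[
\E[K_s(\{0\},\ell)V_s(\ell)]-CT\,\E[\Capa_s(\cC_s(0))\Capa(\cC_T(0))].
\]
Given $\cC_s(0)$, the mean of $\Capa(\cC_T(0))$ is at most $Cs(1+\rho_s/\sqrt s)^4$, by \eqref{eq:chain2} and \eqref{eq:capcomp}. So by \eqref{eq:mom} the subtracted term is at most $CTsA(s)$, which is negligible relative to $T^2A(s)$.

Let $\sigma\in\{s,T\}$. By Proposition~\ref{prop:lin}, $V_\sigma(\ell)=uT+O^*(\eps^2T)$ in $L^2$. By Lemma~\ref{lem:kh}, \eqref{eq:chain2} and \eqref{eq:mom}, $K_\sigma(\{0\},\ell)$ has $L^2$ norm at most $CTA(s)$. It remains to show that $\E K_\sigma(\{0\},\ell)=TA(T)(1+O^*(\eps))$.

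Apply Lemma~\ref{lem:split} with $D=\cC_s(0)$ and $r=s_2$, once to the bridge and once to a walk with $t'\to\infty$. Here $\Theta(D)\le C(1+\rho_s/\sqrt s)^4s/s_1$. With \eqref{eq:mom}, we get $\E K_s(\{0\},\ell)=TA(s)$ up to a negligible relative error. By Lemma~\ref{lem:chain}, raising the cut-off from $s$ to $T$ changes both sides by a factor $1+O^*(\eps)$.
\end{proof}

\section{The third order: proof of \eqref{eq:flow3}}\label{sec:third}

We begin with the constants that will appear. On $\mathbb R^4$, with the measure $\frac4{\pi^2}dz$, let
\[
\tilde p_t(z)=t^{-2}e^{-2|z|^2/t},\qquad\tilde G=\int_0^\infty e^{-t}\tilde p_t\,dt,\qquad\tilde G_2=\tilde G*\tilde G,\qquad\tilde H=2\tilde G*\tilde G_2 .
\]
The integrals of $\tilde G$, $\tilde G_2$ and $\tilde H$ against $\tilde p_y$ are $\varphi_0(y)$, $\varphi_1(y)$ and $\varphi_2(y)$, where
\[
\varphi_k(y)=\int_0^\infty\frac{a^ke^{-a}}{(a+y)^2}\,da .
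\]
Put $y_b=b(1-b)$. A Brownian bridge of duration $t$ has density $\tilde p_{ty_b}$ at time $bt$. Define
\begin{align*}
\beta_1&=2\int_0^\infty\big(e^{-b}\varphi_0(b)-1_{\{b<1/2\}}\varphi_0(y_b)\big)\,db,&
\beta_2&=\int_0^1\varphi_1(y_b)\,db,\\
\beta_3&=\int\big(\tilde G^2(\tilde H-1)+2\tilde G\tilde G_2^2\big),&
\beta_4&=\int_0^1\frac{dt}t\int_0^1\big(1-\varphi_2(ty_b)\big)\,db .
\end{align*}

\begin{lem}\label{lem:L3}
$\Lambda\le u^2+(2\beta_1-4\beta_2)u^3+o(\eps^3)$.
\end{lem}
\begin{lem}\label{lem:Q3}
$Q\ge u^2-2(\beta_3+\alpha\beta_4)u^3+o(\eps^3)$.
\end{lem}
\begin{lem}\label{lem:int}
With Euler's constant $\gamma_E$, we have $\beta_1\le\frac16-2\gamma_E$, $\beta_3=1$ and $\beta_4=\beta_2+\gamma_E-1$.
\end{lem}

By Lemma~\ref{lem:exact}, these give \eqref{eq:flow3}, because
\[
4\beta_3+\alpha(2\beta_1+4\beta_4-4\beta_2)\le4+\alpha\big(\tfrac13-4\big)=4-\tfrac{11}3\alpha .
\]
This will complete the proof of Proposition~\ref{prop:flow}.

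\subsection{A second order expansion of hitting probabilities}
Let $r=T/\lceil\eps^{-J}\rceil$. We cut the probe, which is $W'$ or $\ell_T$, along a uniformly shifted time grid of mesh $r$. The grid is cyclic for the bridge. Dropping the incomplete end pieces of $W'$ costs $O^*(\eps^JT^2)$. Two times at (cyclic) distance $b$ belong to different pieces with probability $\omega(b)=\min\{b/r,1\}$. Let $G_\omega=\int\omega(b)e^{-b/T}p_b\,db$.

Let $\sigma\in\{r,T\}$. Define $\chi_j$ and $\cN$ from $D=\cC_\sigma(W)$, and let $I_j$ be the overlap of $W$ with the $j$-th piece. Let $\Psi$ be a function of $W$ and of the starting point of the probe, with $\sup|\Psi|\lesssim1$ w.o.p. For the bridge we take $\Psi=1$. We claim that
\begin{equation}\label{eq:exp}
\E\av{\Psi1\{\cN\ge1\}}=\E\av{\Psi\cN}-u^2\,\E\Big\langle\Psi\sum_{i<j}I_iI_j\Big\rangle+O^*(\eps^3T^2).
\end{equation}

Indeed, $|1\{\cN\ge1\}-\cN+\binom\cN2|\le\binom\cN3$, which has mass $O^*(\eps^3T^2)$ by Lemmas~\ref{lem:thin} and \ref{lem:split}. The pieces are independent given their endpoints, and
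\begin{equation}\label{eq:tele}
\bar\chi_i\bar\chi_j-u^2\bar I_i\bar I_j=(\bar\chi_i-u\bar I_i)\bar\chi_j+u\bar I_i(\bar\chi_j-u\bar I_j).
\end{equation}
By Proposition~\ref{prop:lin}, $\sum_i\E\av{|\bar\chi_i-u\bar I_i|}\lesssim\eps^2T^2$. Let the probe be a walk. Given piece $j$, the mean of $u\sum_{i<j}I_i$ is at most $u\|G_\infty*\nu_W\|_\infty\lesssim\eps$. Given piece $i$, the mean of $\sum_{j>i}\chi_j$ is $O^*(\eps)$ by \eqref{eq:delay}, apart from the term $\chi'_{i+1}$. That term is negligible by \eqref{eq:early}, since the mean of $\chi_i+uI_i$ given the end of piece $i$ is $O^*(1)$. So the absolute values of \eqref{eq:tele} have total mass $O^*(\eps^3T^2)$. For the bridge, compare with the walk on arcs of duration $3T/4$. This proves \eqref{eq:exp}.

The remaining expectations are explicit. By the Markov property, the product of $k$ unsmoothed occupation densities of $W$, integrated over translations, has mean $T$ times the sum, over all orderings of the $k$ points, of the product of $G$ between consecutive points. Let $G_2=G*G$ and $H=2T^{-1}G*G_2$. As $\eps\to0$, the rescaled kernels $G,G_2,H$ converge to $\tilde G,\tilde G_2,\tilde H$ by \eqref{eq:heat}. Dominated convergence applies in each case below, thanks to the bounds
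\begin{gather*}
G(z)\le\frac{Ce^{-c|z|/\sqrt T}}{1+|z|^2},\qquad G_2(z)\le Ce^{-c|z|/\sqrt T}\log\Big(2+\frac T{1+|z|^2}\Big),\\
|H(z)-H(z')|\le\frac{C|z-z'|}{\sqrt T},\qquad |H(0)-1|\le\frac C{\sqrt T},\qquad\Big|\frac{p_{T-b}(z)}{p_T(0)}-1\Big|\le\frac{C(1+b+|z|^2)}T
\end{gather*}
for $b\le T/2$. The smoothing in $\nu$ shifts arguments by $O^*(\sqrt{s_1})$. It does not affect the limits, since $p_{s_1}*G\le CG$ and $\int G_\omega G\lesssim1$. We omit it from the formulas.

\subsection{Proof of Lemma~\ref{lem:L3}}
Let $\ell=\ell_T$. By \eqref{eq:Pup} and \eqref{eq:F},
\[
\Lambda\le\big(\E F_T(\ell)/T\big)^2-T^{-4}\avv{\tau_s(W,\ell)\tau_s(\ell,W')\tau_s(W',W)}+O^*(\eps^4).
\]

\emph{The first term.} Apply \eqref{eq:exp} with $\sigma=T$ and $\Psi=1$ to both kinds of probe. The left-hand sides are $T\,\E F_T(\ell)$ and $T^2u$. By Lemma~\ref{lem:split}, the two values of $\E\av\cN$ agree up to $O(\eps^JT^2)$. The pair term for $W'$ minus the one for $\ell$ is $T^2$ times
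\[
2\int_0^\infty db\;\omega(b)\int G(z)p_b(z)\Big(e^{-b/T}-1_{\{b<T/2\}}\frac{p_{T-b}(z)}{p_T(0)}\Big)dz,
\]
which tends to $\beta_1$. Hence $\E F_T(\ell)/T=u+\beta_1u^2+o(\eps^2)$.

\emph{The triangle.} Fix $W$ and $\ell$, and let $D$ and $D'$ be their clusters in two independent copies of $\cL_s$. Let $\cN$ count the pieces of $W'$ that hit $D\cup D'$, and $\cN'$ those that hit both sets. Then
\[
1\{W'\text{ hits $D$ and }D'\}\ge\sum_{i\ne j}\chi_i^D\chi_j^{D'}-\cN'-6\binom\cN3 .
\]
The term $\cN'$ contributes $O^*(\eps T^3r)$ to the triangle, by the case $|i-j|\le1$ in the proof of Lemma~\ref{lem:P} with $r$ in place of $s_1$. W.o.p.\ $\av{\binom\cN3}\lesssim\eps^3T^2$. For the first sum, repeat the argument based on \eqref{eq:tele}, now using Proposition~\ref{prop:lin}\,b) without expectation. Outside an event of negligible probability,
\[
\Big\langle\sum_{i\ne j}\chi_i^D\chi_j^{D'}\Big\rangle=2u^2T\,(\nu_W,G_\omega*\nu_\ell)+O^*(\eps^3T^2).
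\]
The remaining factor $\tau_s(W,\ell)$ has mass at most $C\eps T^2$, so these errors contribute $O^*(\eps^4T^4)$.

For fixed $\eta>0$ and small $\eps$, we have $G_\omega\ge G^\eta:=\int_{\eta T}^\infty e^{-b/T}p_b\,db$. W.o.p.\ the weight $Z=(\nu_W,G^\eta*\nu_\ell)$ is $O^*(T)$, and it changes by $O^*(\sqrt{rT})$ when $\ell$ is replaced by its skeleton of spacing $r$. The constants here depend on $\eta$. So Proposition~\ref{prop:lin}\,b) gives
\[
\E\av{\tau_s(W,\ell)Z}=u\,\E\av{I(W,\ell)Z}+O^*(\eps^2T^3).
\]
Furthermore,
\[
\E\av{I(W,\ell)Z}=2T^2\int_0^Tdb\int\frac{p_b(z)p_{T-b}(z)}{p_T(0)}\,(G*G^\eta)(z)\,dz .
\]
After division by $T^3$ this tends to $2\beta_2$, as $\eps\to0$ and then $\eta\to0$. Thus the triangle is at least $T^4(4\beta_2u^3-o(\eps^3))$.\qed

\subsection{Proof of Lemma~\ref{lem:Q3}}
Let $\phi=G*\nu_W$ and $\Psi=\phi-1$, evaluated at the starting point of $W'$. Put
\[
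M=T^{-2}\,\E\av{\Psi\,1\{W\lr_TW'\}}=T^{-2}\,\E(h,\phi)-u .
\]
Since $\|h\|_2^2\ge2u(h,\phi)-u^2\|\phi\|_2^2$, \eqref{eq:norm} gives $Q\ge u^2+2uM$ up to a negligible error. We show that $M=-(\beta_3+\alpha\beta_4)u^2+o(\eps^2)$.

\emph{Connections in $\cL_r$.} Apply \eqref{eq:exp} with $\sigma=r$. Use Lemma~\ref{lem:lln}\,b), with $d$ the lifetime of $W'$, when both lifetimes exceed $\eps^{J/4}T$, and the first moment otherwise. This gives
\[
\E\av{\Psi\cN}=u_{r,r}\,\E\av{\Psi I}+O^*(\eps^{cJ}T^2).
\]
We take $J$ so large that $cJ\ge3$. By \eqref{eq:norm}, $\E\av{\Psi I}=\E\|\phi\|_2^2-T^2$ is negligible. For the pair term,
\[
\Big\langle\Psi\sum_{i<j}I_iI_j\Big\rangle=\int\nu_W(z)\,(G_\omega*\nu_W)(z)\,\big(G_2*\nu_W(z)-T\big)\,dz .
\]
Summing over the six orderings of three points on $W$, and the two orderings of two points, the mean of this expression divided by $T^2$ is
\[
\int G_\omega G\,\big(H+H(0)-2\big)+\frac2T\int(G_\omega*G)\,G\,G_2 .
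\]
This tends to $\beta_3$. So the connections in $\cL_r$ contribute $-\beta_3u^2+o(\eps^2)$ to $M$.

\emph{The other connections.} By the Mecke formula, they contribute
\[
\alpha T^{-2}\int_r^T\frac{dt}t\,p_t(0)\avv{\Psi P_t}.
\]
We make three replacements in $\avv{\Psi P_t}$, each at a cost $O^*(\eps^3t^2T^2)$.
\begin{itemize}\itemsep0pt
\item By Lemma~\ref{lem:P}, we replace $P_t$ by its upper bound $\tau_t(W,\ell)\tau_t(\ell,W')$.
\item By Proposition~\ref{prop:lin}\,b), we replace $\tau_t(\ell,W')$ by $uI(\ell,W')$. Here we use that $\sup|\Psi|\lesssim1$ and $F_t(\ell)\lesssim\eps t$ w.o.p., the latter by Lemma~\ref{lem:kh}. Integrating over $W'$ leaves $u\,\tau_t(W,\ell)Z$, where $Z=(G*\Psi,\nu_\ell)=O^*(tT)$.
\item The discrete gradient of $G*\Psi$ is $O^*(\sqrt T)$. So, up to an error $O^*(\eps^{J}tT)$, $Z$ depends on $\ell$ only through a skeleton of spacing about $\eps^{2J}T$. By Proposition~\ref{prop:lin}\,b), we replace $\tau_t(W,\ell)$ by $uI(W,\ell)$.
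\end{itemize}
Since $G*\Psi=G_2*\nu_W-T$, what is left is
\[
u^2\,\E\av{I(W,\ell)Z}=u^2t^2T^2\int_0^1db\int\frac{p_{bt}(z)\,p_{(1-b)t}(z)}{p_t(0)}\,\big(H(z)-1\big)\,dz .
\]
The double integral is $O(\sqrt{t/T})$, which justifies dominated convergence in $t$. So these connections contribute $-\alpha\beta_4u^2+o(\eps^2)$ to $M$.\qed

\subsection{Proof of Lemma~\ref{lem:int}}
Write $\varphi_0(y)=1/y-w(y)$, where $w(y)=\int_0^\infty e^{-a}(a+y)^{-1}da$. The terms $1/y$ contribute $-2\gamma_E$ to $\beta_1$, and $\int_0^\infty e^{-b}w(b)\,db=1$. So
\[
\beta_1=-2\gamma_E-2+\int_0^1w(y_b)\,db .
\]
An exponential variable dominates a uniform one, so $w(y)\le\log(1+1/y)\le y-\log y$. The last integral is therefore at most $\frac16+2$.

Next, $\varphi_2(y)=-y\varphi_1'(y)$, and $\varphi_1(y)=-\log y-\gamma_E-1+o(1)$ as $y\to0$. Hence
\[
\int_0^1\big(1-\varphi_2(ty)\big)\,\frac{dt}t=\log y+\varphi_1(y)+\gamma_E+1 .
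\]
Since $\int_0^1\log y_b\,db=-2$, we get $\beta_4=\beta_2+\gamma_E-1$.

For $\beta_3$, use the variable $\rho=2|z|^2$, in which the measure becomes $\rho\,d\rho$. Then
\[
\tilde H=\int_0^\infty e^{-t-\rho/t}dt,\qquad\tilde H'=-\tilde G_2,\qquad\tilde G=-\tilde G_2'=\tilde H/\rho ,
\]
the last identity by the substitution $t\mapsto\rho/t$. Integration by parts gives, as $\delta\to0$,
\[
\int_\delta^\infty2\tilde H\tilde G_2^2\,d\rho=\tilde G_2(\delta)-\int_\delta^\infty\tilde H^3\,\frac{d\rho}\rho+o(1),\qquad
\int_\delta^\infty\tilde H^2\,\frac{d\rho}\rho=\tilde G_2(\delta)-\int_\delta^\infty\tilde G_2^2\,d\rho+o(1).
\]
Therefore
\[
\beta_3=\int_0^\infty\Big(\frac{\tilde H^3-\tilde H^2}\rho+2\tilde H\tilde G_2^2\Big)d\rho=\int_0^\infty\tilde G_2^2\,d\rho=\iint\frac{e^{-t-t'}}{t+t'}\,dt\,dt'=1 .
\]
\qed

\section{Open problems}
\begin{itemize}\itemsep0pt
\item Does the full soup satisfy $H(s,\eps_0)$ for some $s$ at $\alpha=2$? The condition would then persist for slightly larger $\alpha$, and Theorem~\ref{thm:long} would hold with $m=2$.
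\item The predicted cubic coefficient $4-8\alpha$ suggests that $\log(n^2\theta(n))\sim\frac2{\sqrt3}\sqrt{\log n}$ in Theorem~\ref{thm:long}\,b). Is this true?
\item In Theorem~\ref{thm:long}\,c), does $u(T)$ converge, and does the one-arm exponent exist?
\end{itemize}

\end{document}
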